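\documentclass[twoside,12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{Lema}{Lemma}[section]
\newtheorem{Teo}[Lema]{Theorem}
\newtheorem{Def}[Lema]{Definition}
\newtheorem{Cor}[Lema]{Corollary}
\newtheorem{Rem}[Lema]{Remark}
\newcommand{\mcg}{\mathrm{MCG}^*}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\Z}{\mathbb{Z}}

\title{The Alexander method for arbitrary collections of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be an orientable infinite-type surface without boundary. A collection of curves that determines mapping classes up to finite ambiguity has to cross every essential curve of $S$. We prove that this condition is sufficient for all collections if and only if $S$ has finite genus and countably many ends. For locally finite collections it is sufficient on every surface. In both cases one additional curve removes the ambiguity. We also prove the corresponding dichotomy for surfaces with compact boundary components, where no ambiguity remains.
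\end{abstract}

\section{Introduction}

Let $S$ be a connected orientable surface of infinite type whose boundary components, if any, are compact. Let $\mcg(S)$ be the group of homeomorphisms of $S$ that fix $\partial S$ pointwise, modulo isotopy relative to $\partial S$. Given a collection $\Gamma$ of isotopy classes of essential curves and arcs, let $\Fix(\Gamma)$ be the subgroup of $\mcg(S)$ that fixes each element of $\Gamma$. We call $\Gamma$ \emph{stable} if this subgroup is trivial. Hern\'andez Hern\'andez, Morales and Valdez \cite{HMV} extended the Alexander method to infinite-type surfaces by constructing a stable collection on each of them.

Our aim is to decide which collections can play this role. Dehn twists give a necessary condition. We say that $\Gamma$ \emph{binds} $S$ if every essential curve has positive intersection number with some element of $\Gamma$, and every boundary component contains an endpoint of an arc of $\Gamma$. We determine the surfaces on which no further condition is needed. Call an end of $S$ \emph{free} if it has a neighbourhood disjoint from $\partial S$.

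\begin{Teo}\label{Main}
Let $\Gamma$ be any collection of essential curves and arcs on $S$. Suppose that
\begin{itemize}
\item[(a)] $\Gamma$ is locally finite, or
\item[(b)] $S$ has finite genus and at most countably many free ends.
\end{itemize}
Then $\Fix(\Gamma)$ is finite if and only if $\Gamma$ binds $S$. If $\Gamma$ binds $S$ and $\partial S\neq\varnothing$, then $\Gamma$ is stable. If $\Gamma$ binds $S$ and $\partial S=\varnothing$, then $\Fix(\Gamma)$ acts freely on the oriented crossings of $\Gamma$, and its order divides $4\,i(\alpha,\beta)$ for all $\alpha,\beta\in\Gamma$.
\end{Teo}

An \emph{oriented crossing} is an intersection point of an ordered pair of geodesics of $\Gamma$, together with an orientation of each of them; see \S\ref{Prelim}. Hypothesis (b) puts no restriction on $\Gamma$, and it is optimal.

\begin{Teo}\label{Sharp}
If $S$ has infinite genus or uncountably many free ends, then there is a collection $\Gamma$ that binds $S$ and for which $\Fix(\Gamma)$ contains an element of infinite order.
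\end{Teo}

The finite group in Theorem \ref{Main} can be non-trivial. For example, the standard infinite chain on the Loch Ness monster is fixed by two commuting reflections, so the bound $4\,i(\alpha,\beta)$ is attained. However, such symmetries are easily broken.

\begin{Cor}\label{OneMore}
If $\Gamma$ binds $S$ and (a) or (b) holds, then there is a curve $c$ such that $\Gamma\cup\{c\}$ is stable.
\end{Cor}

The existence theorem of \cite{HMV} was extended to non-orientable surfaces in \cite{HH} and to surfaces with non-compact boundary components in \cite{Dickmann}. We do not treat those surfaces. The closest earlier result is due to Shapiro \cite{Shapiro}. She considers locally finite systems in which no three elements intersect pairwise, and proves that if such a system fills then a mapping class that preserves it is determined by its action on the graph formed by the system. Case (a) of Theorem \ref{Main} should be seen as a variant of this result without the condition on triples. Shapiro's theorem includes an ambient isotopy of the whole system, and she shows by an example that the theorem can fail without local finiteness. Our main contributions are case (b) and Theorem \ref{Sharp}.

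We never isotope $\Gamma$. Instead we follow Nielsen and Handel--Thurston \cite{HT} and study lifts on the circle at infinity. We group the curves into pieces on which a given mapping class is periodic, as is classical in finite type. In infinite type this was done by Bestvina, Fanoni and Tao \cite{BFT} for well-tempered mapping classes. They point out that in general the periodic curves need not span a subsurface, and this is the difficulty in case (b). When neither (a) nor (b) holds we do not classify the stable collections, but Theorem \ref{Core} restricts the way in which the method can fail.

\medskip
\textbf{Reader's guide}. In \S\ref{Prelim} we fix notation and recall the results that we quote. Theorem \ref{Main} and Corollary \ref{OneMore} are proved in \S\ref{Method}, and Theorem \ref{Sharp} in \S\ref{Examples}. The appendix contains a lemma on spaces of ends that is needed in \S\ref{Examples}.

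\section{Preliminaries}\label{Prelim}

Curves are simple and closed. A curve is \emph{essential} if it is not isotopic to a point, a puncture or a boundary component. Arcs have their endpoints on $\partial S$, are considered up to isotopy relative to the endpoints, and are \emph{essential} if they are not homotopic into $\partial S$. A collection is \emph{locally finite} if it has representatives of which only finitely many meet any compact set. We use freely the basic facts on minimal position, geodesic representatives and Dehn twists from \cite{FM}.

An orientable surface without boundary is determined by its genus and by its space of ends, together with the subspace of ends accumulated by genus. Moreover, for two surfaces of the same genus, any homeomorphism between these pairs of spaces is induced by a homeomorphism of the surfaces, and every closed pair of subsets of the Cantor set occurs \cite{Richards}. A surface with compact boundary components is recovered from its interior by compactifying some punctures with circles.

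Suppose that $\partial S=\varnothing$. Gluing hyperbolic pairs of pants with cuffs of length one (and cusps at the punctures), we write $S=\HH/\pi$, where every orbit of the Fuchsian group $\pi$ on the circle at infinity $\Sone$ is dense. Each lift of a homeomorphism of $S$ extends to a homeomorphism of $\Sone$. We call these circle maps the \emph{lifts} of the mapping class. Two lifts of one class differ by an element of $\pi$, and a class is trivial if and only if the identity is one of its lifts. For all this see \cite{CC}. Recall that a non-trivial element of $\pi$ fixes at most two points of $\Sone$, and that two lifts of closed geodesics with a common endpoint coincide.

We represent the curves of $\Gamma$ by geodesics and call their lifts to $\HH$ \emph{walls}. A circle map \emph{fixes} a wall if it fixes both of its endpoints. Formally, an oriented crossing is a $\pi$-orbit of ordered pairs of oriented walls that cross. The group $\Fix(\Gamma)$ acts on the oriented crossings through its lifts. It preserves the set of the $4\,i(\alpha,\beta)$ oriented crossings that lie over a given pair $(\alpha,\beta)$.

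\begin{Rem}\label{Closed}
If $\Gamma$ binds $S$, then the axis of every hyperbolic element of $\pi$ crosses a wall. Indeed, suppose that a non-simple closed geodesic were disjoint from $\Gamma$. Since $S$ has infinite type, a regular neighbourhood of this geodesic has an essential boundary curve. That curve would have intersection number zero with every element of $\Gamma$.
\end{Rem}

\begin{Rem}\label{Isotopy}
A homeomorphism of $S$ that is homotopic to the identity relative to $\partial S$ is isotopic to the identity relative to $\partial S$; see \cite{Epstein}, \cite{CC} and \cite[\S2]{HMV}.
\end{Rem}

\section{Alexander method}\label{Method}

We first associate to each $f\in\Fix(\Gamma)$ an equivalence relation on the walls. We show that between any two classes there is a third one, which settles the locally finite case. In finite genus we then use this property to produce uncountably many ends. Until the proof of Theorem \ref{Main}, we assume that $\partial S=\varnothing$ and that $\Gamma$ binds $S$.

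\begin{Def}
A lift $\phi$ of an element of $\Fix(\Gamma)$ is {\rm pinned} if its set $F_\phi\subset\Sone$ of fixed points has at least three elements.
\end{Def}

A pinned lift preserves orientation. It moves all points of a component of $\Sone\setminus F_\phi$ in the same direction, so $F_{\phi^k}=F_\phi$ for $k\geq1$.

\begin{Lema}\label{Pinned}
Let $\phi$ be a pinned lift.
\begin{enumerate}
\item A wall that is not fixed by $\phi$ has both endpoints in one component of $\Sone\setminus F_\phi$.
\item A wall that crosses a fixed wall, or separates two fixed walls, is fixed.
\item Two pinned lifts of the same mapping class that fix a common wall are equal.
\end{enumerate}
\end{Lema}

\begin{proof}
Let $W$ be a wall with endpoints $\xi,\eta$, where $\xi$ lies in a component $I$ of $\Sone\setminus F_\phi$. The walls $\phi^kW$ are distinct lifts of one closed geodesic, so they do not accumulate in $\HH$. Hence $\phi^k\eta$ has the same limits as $\phi^k\xi$ when $k\to\pm\infty$, namely the two endpoints of $I$. Since there is a third fixed point, $\eta\in I$. This proves (1), and (2) follows. In (3), both lifts also fix a wall that crosses the common one. They therefore differ by an element of $\pi$ with four fixed points.
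\end{proof}

Let $f\in\Fix(\Gamma)$. Every wall crosses another one, and every oriented crossing has finite orbit. So each wall $W$ is fixed by a pinned lift of $f^n$ for some $n\geq1$. We denote the least such $n$ by $n(W)$. It depends only on the curve covered by $W$.

\begin{Def}
Two walls are {\rm equivalent} (for $f$) if some pinned lift of a positive power of $f$ fixes both.
\end{Def}

By Lemma \ref{Pinned}(3), applied to a common power, all pinned lifts of positive powers of $f$ that fix $W$ have the same fixed points. Thus this is an equivalence relation, and each of these lifts fixes exactly the walls in the class of $W$. The function $n$ is constant on classes, and crossing walls are equivalent. The relation does not change if $f$ is replaced by a positive power.

Now let $\phi\neq\mathrm{id}$ be pinned and let $I$ be a component of $\Sone\setminus F_\phi$. The endpoints of a wall that ends in $I$ bound an open subinterval of $I$, which we call its \emph{shadow}. Let $O_I$ be the union of all shadows, and put $\Omega_I=\overline I\setminus O_I$. We will use the following observation.
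\begin{itemize}
\item[($*$)] Let $J$ be the component of $O_I$ that contains the shadow of a wall $W$, and let $\xi\in J$. There are walls $X_1,\dots,X_r$ with shadows in $J$, each crossing the next, such that the shadow of $X_1$ contains that of $W$ and the shadow of $X_r$ contains $\xi$.
\end{itemize}
To see this, take finitely many shadows, including that of $W$, whose union is connected and contains $\xi$. Keep only the maximal ones. Two of these overlap only if their walls cross.

\begin{Lema}\label{Gap}
No wall meets the convex hull of $\Omega_I$. For every $g\in\pi\setminus\{1\}$, either $gI\cap I=\varnothing$, or the sets $\Omega_I$ and $g\Omega_I$ are disjoint and unlinked in $\Sone$.
\end{Lema}

\begin{proof}
Write $\xi\approx\eta$ if $\xi=\eta$ or the geodesic from $\xi$ to $\eta$ crosses no wall. An endpoint of a wall $W$ is related only to itself, because the translates along $W$ of a wall crossing $W$ cut off arbitrarily small neighbourhoods of it. It follows that $\approx$ is transitive. Its classes are closed. Distinct classes are unlinked, since a wall that separates a point of one from a point of the other separates the two classes.

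Suppose that a wall separates two points of $\Omega_I$. Then it has an endpoint in $I$ between them. By Lemma \ref{Pinned} it has a shadow, and this shadow contains one of the two points, which is absurd. So $\Omega_I$ lies in a single class $\Omega$. This class contains both endpoints of $I$, and the first assertion follows.

It remains to show that if $g\neq1$ preserves $\Omega$ then $gI\cap I=\varnothing$. The stabilizer of $\Omega$ in $\pi$ contains no hyperbolic element. Otherwise both fixed points of that element would lie in $\Omega$, contrary to Remark \ref{Closed}. So the stabilizer is a cyclic parabolic group. The map $\phi$ preserves $\Omega$, hence normalizes this group. As $\phi$ preserves orientation, it commutes with $g$. Therefore $g$ permutes the components of $\Sone\setminus F_\phi$. Finally $gI\neq I$, because $g$ has only one fixed point.
\end{proof}

\begin{Lema}\label{Dense}
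Any two inequivalent walls are separated by a wall that is equivalent to neither.
\end{Lema}

\begin{proof}
Let $W,W'$ be inequivalent. Let $\phi\neq\phi'$ be pinned lifts of the same power of $f$ that fix $W$ and $W'$ respectively. Suppose that every wall separating $W$ from $W'$ is fixed by $\phi$ or by $\phi'$. Let $I$ be the component of $\Sone\setminus F_\phi$ in which $W'$ ends, and let $J$ be the component of $O_I$ that contains the shadow of $W'$.

Given $\xi\in J$, apply ($*$) to $W'$ and $\xi$. The wall $X_1$ equals $W'$ or separates $W$ from $W'$, and it is not fixed by $\phi$. So $\phi'$ fixes $X_1$, and hence also $X_r$. Thus every point of $J$ lies in a subinterval of $J$ whose endpoints are fixed by $\phi'$. Consequently $\phi'J=J$.

The element $g=\phi\phi'^{-1}\in\pi\setminus\{1\}$ maps $J$ onto $\phi J$. Both intervals lie in $I$ and have their endpoints in $\Omega_I$. This contradicts Lemma \ref{Gap}.
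\end{proof}

The next result is the main step towards Theorem \ref{Main}.

\begin{Teo}\label{Core}
Suppose that $\partial S=\varnothing$, that $\Gamma$ binds $S$, and that a non-trivial $f\in\Fix(\Gamma)$ fixes an oriented crossing. Then:
\begin{enumerate}
\item the walls accumulate on uncountably many geodesics that cross no wall;
\item if $S$ has finite genus, then $f$ moves uncountably many ends of $S$.
\end{enumerate}
\end{Teo}

\begin{proof}
The class $f$ has a pinned lift that fixes a wall and is not the identity. Endpoints of walls are dense in $\Sone$, so there are inequivalent walls. By Lemmas \ref{Dense} and \ref{Pinned}(2) there are pairwise inequivalent walls $W_r$, indexed by the dyadic numbers in $[0,1]$, such that $W_s$ separates $W_r$ from $W_t$ whenever $r<s<t$. For irrational $t$, the geodesics $\lim_{r\uparrow t}W_r$ are distinct. A wall crossing one of them would cross two of the $W_r$, which is impossible. This proves (1).

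For (2), write $S=\widehat S\setminus E$, where $\widehat S$ is a closed surface of genus $g_S$ and $E$ is the space of ends. It is enough to prove the statement for a power of $f$. Replacing $f$ by $f^2$, we assume that it preserves the orientation of $S$ and of each curve of $\Gamma$. We divide the proof into four parts.

\medskip\noindent
\textbf{First part: reduction to disjoint curves.} For inequivalent walls $W,W'$, let $[W,W']$ consist of $W$, $W'$ and the walls that separate them. After possibly passing to a power of $f$ and enlarging $\Gamma$, we will find inequivalent walls $W_0,W_1$ with $n(W_0)=1$, and a family $\Delta\subset\Gamma$ of pairwise disjoint curves, with the following property. Here a \emph{$\Delta$-wall} is a lift of a curve of $\Delta$.
\begin{itemize}
\item[(D)] Any two inequivalent walls of $[W_0,W_1]$ are separated by a $\Delta$-wall that is equivalent to neither.
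\end{itemize}

\emph{Case A: $n$ is bounded on $[W_0,W_1]$ for some inequivalent walls $W_0,W_1$.} Pass to a power of $f$ so that $n=1$ on $[W_0,W_1]$. Let $\gamma_1,\gamma_2,\dots$ be the curves that have a lift in this set. Let $N_m$ be a regular neighbourhood of $\gamma_1\cup\dots\cup\gamma_m$. Let $\Delta$ consist of the geodesic representatives of the essential boundary curves of all the $N_m$. They are pairwise disjoint, since for $m<m'$ we can take $N_m$ inside $N_{m'}$.

Consider a component $X$ of the preimage of $\gamma_1\cup\dots\cup\gamma_m$, and the component $\widetilde N$ of the preimage of $N_m$ that contains it. The walls in $X$ are equivalent, so one pinned lift of $f$ fixes all of them. A boundary line of $\widetilde N$ that covers an essential curve is invariant under a hyperbolic element preserving $X$. Its endpoints are thus limits of endpoints of walls in $X$, and the same lift fixes them. So $f$ fixes each curve of $\Delta$ with its orientation. We add $\Delta$ to $\Gamma$. All the new walls have $n=1$.

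To check (D), let $W,W'\in[W_0,W_1]$ be inequivalent and let $C$ be given by Lemma \ref{Dense}. If $C$ is not a $\Delta$-wall, it lies in some $X$ as above. The wall $W$ misses $X$, and it misses $\widetilde N$ if $N_m$ is thin enough. The boundary component of $\widetilde N$ that faces $W$ has a complete geodesic on each side, so it covers an essential curve. The corresponding $\Delta$-wall is equivalent to $C$, and it equals $C$ or separates $W$ from $C$. This proves (D).

\emph{Case B: $n$ is unbounded on every $[W,W']$.} Enumerate the countably many pairs of inequivalent walls. For each pair in turn choose a separating wall on which $n$ is larger than on both members of the pair and on all walls chosen before. Let $\Delta$ consist of the curves covered by the chosen walls. They have different values of $n$, so they are pairwise disjoint. Take any $W_0$ with $n(W_0)=1$ and any $W_1$ inequivalent to it. Then (D) holds, and the $\Delta$-wall in (D) can be chosen with a larger value of $n$ than the two given walls.

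\medskip\noindent
\textbf{Second part: a triangle whose ends are all moved.} Let $\phi$ be the pinned lift of $f$ that fixes $W_0$. Let $I$ be the component of $\Sone\setminus F_\phi$ in which $W_1$ ends, and let $J$ be the component of $O_I$ that contains the shadow of $W_1$.

We claim that $J$ is an increasing union of shadows of $\Delta$-walls of $[W_0,W_1]$. Given $\xi\in J$, apply ($*$) to $W_1$ and $\xi$, and then apply (D) to $W_0$ and $X_1$. The resulting $\Delta$-wall $D$ is not fixed by $\phi$. So it ends in $I$, and its shadow contains that of $X_1$. It is not equivalent to the $X_i$, so it meets none of them. Hence its shadow contains $\xi$, and the claim follows.

For such a wall $D$, the walls $D$ and $\phi D$ do not cross. Their shadows are not nested, because $\phi$ moves all of $I$ in one direction. So their shadows are disjoint. It follows that the intervals $\phi^kJ$ are pairwise disjoint, and that they appear in $I$ in the order given by $k$.

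Let $Q$ be the convex hull of $\Omega_I$, and let $s_k\subset\partial Q$ be the geodesic that joins the endpoints of $\phi^kJ$. By Lemma \ref{Gap}, no wall meets $Q$ and no non-trivial $\pi$-translate of $Q$ meets its interior. Put $N=8g_S+2$. Join an interior point $\tilde q$ of $Q$ by geodesic segments to points of $s_0,\dots,s_N$ that have distinct images in $S$. The union of these segments embeds in $S$. By compactness it still embeds after we prolong each segment slightly.

By the claim there is a $\Delta$-wall $D\in[W_0,W_1]$ so close to $s_0$ that $\phi^kD$ crosses the $k$th prolongation for $0\leq k\leq N$. Let $\gamma$ be the curve that it covers. Only finitely many lifts of $\gamma$ separate $Q$ from $D$. Replacing $D$ by the one closest to $Q$, we may assume that there are none. Let $\tilde a_k$ be the part of the $k$th prolonged segment from $\tilde q$ to $\phi^kD$. The $\Delta$-walls that cross the interior of $\tilde a_k$ are those that separate $Q$ from $\phi^kD$. So $\phi$ maps them, in order, onto those that cross the interior of $\tilde a_{k+1}$. For $k=0$ they belong to $[W_0,W_1]$.

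The projections $a_0,\dots,a_N$ are embedded segments from a point $q$ to $\gamma$, disjoint except at $q$. They meet $\gamma$ only at their endpoints, and they all arrive on the same side of it. Cut $\widehat S$ along $\gamma$, keep the component that contains $q$, and collapse to a point the boundary circle on which the $a_k$ end. The $a_k$ form a graph with two vertices in a surface of Euler characteristic at least $2-2g_S$. If a face $F$ has $m_F$ corners at $q$, Euler's formula gives
\[
\sum_F\bigl(m_F-\chi(F)\bigr)\leq 2g_S .
\]
Unless $F$ is a disc with $m_F=1$, we have $m_F\leq2(m_F-\chi(F))$. So all but at most $4g_S$ corners at $q$ belong to such discs. By the choice of $N$, this holds for two consecutive corners among the $N$ corners $(a_k,a_{k+1})$. Shift the indices, applying the corresponding power of $\phi$ to $W_1$ and $D$. We obtain closed discs $B_0,B_1\subset\widehat S$ with disjoint interiors, where $B_k$ is bounded by $a_k$, $a_{k+1}$ and a segment of $\gamma$. Put $U_k=E\cap B_k$. We claim that
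\begin{equation}\label{Moved}
f(U_0)=U_1,\qquad\text{and hence}\qquad f(U_0)\cap U_0=\varnothing .
\end{equation}

We use the standard identification of the kernel of $H_1(S)\to H_1(\widehat S)$ with the group of continuous functions $E\to\Z$ modulo constants. Under it, the oriented boundary of a subsurface of $\widehat S$ corresponds to the indicator function of the set of ends that it contains. The map $f_*$ becomes $w\mapsto w\circ f^{-1}$. Note that if the class of $w$ is $f$-invariant then so is $w$ itself, because $w$ is bounded.

Identify $\pi$ with $\pi_1(S,q)$ by means of $\tilde q$. Let $g_k\in\pi$ be the loop $\partial B_k$, starting along $a_{k+1}$. Then $g_k\phi^kD=\phi^{k+1}D$. So $g_k\neq1$, and $U_k\neq\varnothing$. Both $g_1$ and $\phi g_0\phi^{-1}$ map $\phi D$ to $\phi^2D$. Hence the class of $\mathbf 1_{fU_0}-\mathbf 1_{U_1}$ equals $j[\gamma]$ for some $j\in\Z$. If $j=0$, put $V=\varnothing$. If $j\neq0$, then $\gamma$ separates, and we let $V$ be the set of ends on the side not containing $q$. In both cases $V$ is $f$-invariant and disjoint from $U_0$, $fU_0$ and $U_1$. On $E\setminus V$ the function $\mathbf 1_{fU_0}-\mathbf 1_{U_1}$ is constant. It is non-negative on $fU_0$ and non-positive on $U_1$, so it vanishes. This proves \eqref{Moved}. It remains to show that $U_0$ is uncountable.

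\medskip\noindent
\textbf{Third part: folding the triangle into an annulus.} The closure of the set of $\Delta$-walls meeting $\tilde a_0$ is a compact family of pairwise disjoint geodesics transverse to $\tilde a_0$. The map $\phi$ takes it homeomorphically, preserving the order, onto the corresponding family for $\tilde a_1$. So there is a homeomorphism $a_0\to a_1$ that fixes $q$ and matches the point determined by a $\Delta$-wall $C$ with the point determined by $\phi C$. Use it to glue two sides of $B_0\setminus\{q\}$. We get a half-open annulus $\widehat\Sigma$. Put $\Sigma=\widehat\Sigma\setminus U_0$, and let $a\subset\Sigma$ be the \emph{seam} along which we glued.

Each curve of $\Delta\setminus\{\gamma\}$ that meets $a_0$ intersects $B_0$ in finitely many segments. These close up to finitely many simple closed curves in $\Sigma$, which we call \emph{circles}. Distinct circles are disjoint. The points $t$ where circles cross the seam correspond bijectively to the $\Delta$-walls $C_t$ that cross the interior of $\tilde a_0$. We call two such points equivalent if their walls are.

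Take the contractible set $a$ as base point. Then $\pi_1(\Sigma,a)=\pi_1(B_0\cap S,q)*\langle\tau\rangle$, where $\tau$ is a short path near $q$ from $a_0$ to $a_1$. Let $\rho$ be the homomorphism that is the natural map to $\pi$ on the first factor and sends $\tau$ to $\phi$. If a loop winds $d$ times around $\widehat\Sigma$, its image under $\rho$ is a lift of $f^d$.

Let $p$ be a segment of a circle that runs through $B_0$ from $t\in a_i$ to $t'\in a_j$, with $i,j\in\{0,1\}$. Closing it up along $a_i$ and $a_j$ gives $g\in\pi$ with $\phi^iC_t=g\phi^jC_{t'}$. Since $\rho(p)=\phi^{-i}g\phi^j$, this says that $C_t=\rho(p)C_{t'}$. Consequently, \emph{if $\delta$ is a circle based at $t$, then $\rho(\delta)$ fixes $C_t$}. We need two more facts.

\begin{itemize}
\item[(i)] \emph{No disc in $\Sigma$ is bounded by a circle, or by a segment of a circle and a segment of the seam.}

Otherwise an outermost segment of the seam in the disc would cut off a bigon in $S$ with geodesic sides.

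\item[(ii)] \emph{Suppose that a loop $\omega$ is freely homotopic in $\Sigma$ to the boundary of a disc of $\widehat\Sigma$ that meets $U_0$ in a set $U\neq\varnothing$. Then the homology class of $\rho(\omega)\in\pi$ is not $f$-invariant.}

Cover $U$ by disjoint smaller discs that miss the seam, and let $U=U^1\sqcup\dots\sqcup U^r$ be the resulting partition. Then $\omega^{\pm1}$ is a product of conjugates of the oriented boundaries of these discs. So the class of $\rho(\omega)^{\pm1}$ is represented by $w=\sum_i\mathbf 1_{f^{k_i}U^i}$ for some integers $k_i$. If the class were invariant, the non-empty compact set $\{w\geq1\}$ would be invariant. It would carry an invariant probability measure $\mu$. By \eqref{Moved} we would have
\[
1\leq\int w\,d\mu=\mu(U)\leq\mu(U_0)\leq\tfrac12 .
\]
\end{itemize}

It follows that no circle $\delta$ bounds a disc in $\widehat\Sigma$. Such a disc would meet $U_0$ by (i). On the other hand $\rho(\delta)$ would be an element of $\pi$ fixing a wall. Its class would be a multiple of the class of a curve of $\Delta$, hence invariant, contrary to (ii).

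We can therefore orient every circle $\delta$ so that $\rho(\delta)$ is a lift of $f$. Any two circles $\delta\neq\delta'$ bound a compact annulus $A(\delta,\delta')\subset\widehat\Sigma$. This annulus contains a \emph{spanning segment}, that is, a segment of the seam from $\delta$ to $\delta'$ whose interior misses both.

\medskip\noindent
\textbf{Fourth part: a Cantor set of ends.} Let $t\in\delta$ and $t'\in\delta'$ be the endpoints of a spanning segment of $A=A(\delta,\delta')$. Base the circles at these points.

\begin{itemize}
\item[(P1)] \emph{If $A$ misses $U_0$, then $t$ and $t'$ are equivalent.}

Indeed, $\rho(\delta)=\rho(\delta')$ is then a lift of $f$ that fixes both $C_t$ and $C_{t'}$, so it is pinned.

\item[(P2)] \emph{In Case A, if $t$ and $t'$ are equivalent, then $A$ misses $U_0$.}

Since $n(C_t)=1$, there is a pinned lift $\psi$ of $f$ that fixes both walls. The conjugate of $\psi$ by $\rho(\delta)$ is a pinned lift of $f$ that fixes $C_t$, so it equals $\psi$ by Lemma \ref{Pinned}(3). The same holds for $\rho(\delta')$. Thus $\rho(\delta'\delta^{-1})\in\pi$ commutes with $\psi$, and its homology class is $f$-invariant. Now apply (ii) to the disc obtained by cutting $A$ along the spanning segment.

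\item[(P3)] \emph{Let $t_1,t_2$ be points of the seam on circles $\delta_1,\delta_2$, possibly equal. Suppose that the seam misses $\delta_1\cup\delta_2$ between them. Suppose also that it meets a circle $\delta''$ between them, at a point $t''$ equivalent to neither. Then $A(\delta_1,\delta'')$ and $A(\delta_2,\delta'')$ both meet $U_0$.}

Suppose that $A(\delta_1,\delta'')$ misses $U_0$. Follow the seam from $t''$ into this annulus. By (i) it cannot return to $\delta''$ before meeting $\delta_1$. So it reaches one of the points $t_i$ without leaving the annulus or returning to $\delta''$. The segment travelled spans $A(\delta_i,\delta'')\subset A(\delta_1,\delta'')$, and this contradicts (P1). The other annulus is treated in the same way.
\end{itemize}

In Case A, call an annulus $A(\delta,\delta')$ \emph{good} if it meets $U_0$. In Case B, call it \emph{good} if $\delta$ and $\delta'$ come from curves with different values of $n$. By (P1) and (P2), in both cases a good annulus meets $U_0$ and its spanning segments have inequivalent endpoints.

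Good annuli exist. Apply (D) to $W_0$ and $D$, and then to the resulting wall and $D$. This gives two inequivalent points of the seam. In Case B they can be chosen with different values of $n$, and we are done. In Case A, consider the finitely many points where the seam meets the circles through these two points. Two consecutive ones are inequivalent, and we apply (D) and (P3) to them.

Moreover, every good annulus is divided by some circle into two good annuli. To find it, apply (D) to the endpoints of a spanning segment, and take the circle through the point obtained. In Case A both halves are good by (P3). In Case B both are good if we choose the point with a larger value of $n$.

Iterating, we get a binary tree of nested compact annuli, all of which meet the compact set $U_0$. The intersection along each infinite branch contains a point of $U_0$. Different branches give different points, because the circles miss $U_0$. So $U_0$ is uncountable, and by \eqref{Moved} $f$ moves all its points.
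\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Main}}]
If $\Gamma$ does not bind $S$, then $\Fix(\Gamma)$ contains the Dehn twist about an essential curve or a boundary component, so it is infinite. Assume from now on that $\Gamma$ binds $S$.

Suppose that $\partial S=\varnothing$. Under (a), each cuff of our pants decomposition crosses only finitely many curves of $\Gamma$. So each pair of pants meets only finitely many of their geodesic representatives, and the walls do not accumulate. Under (b), the genus is finite and there are only countably many ends. In both cases Theorem \ref{Core} shows that $\Fix(\Gamma)$ acts freely on the oriented crossings. In particular it acts freely on a set of $4\,i(\alpha,\beta)$ elements for all $\alpha,\beta\in\Gamma$, and one of these sets is non-empty.

Now suppose that $\partial S\neq\varnothing$, and let $f$ be a homeomorphism representing an element of $\Fix(\Gamma)$. Cap each boundary component with a twice-punctured disc to get a surface $S^+$. Extend $f$ by the identity to $f^+$. Prolong each arc $\alpha\in\Gamma$ inside the caps so that it joins two distinct punctures, and let $\alpha^+$ be the boundary of a regular neighbourhood of the result. This curve meets $S$ in two copies of $\alpha$ and meets the caps in essential arcs. So it is in minimal position with $\partial S$. It follows that the curves of $\Gamma$, the components of $\partial S$ and the curves $\alpha^+$ form a collection $\Gamma^+$ that binds $S^+$. The map $f^+$ fixes each of its elements.

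For each component of the preimage of a cap, there is a lift of $f^+$ that is the identity on it. This lift is pinned and fixes a wall, so $f^+$ fixes an oriented crossing. Under (a), $\Gamma^+$ is locally finite. Under (b), $S^+$ has finite genus and $f^+$ moves at most countably many ends, since it fixes the new punctures and their limits. By Theorem \ref{Core}, the class of $f^+$ is trivial.

The lifts just described therefore act on $\Sone$ as deck transformations with three fixed points, that is, trivially. So they are all equal to a single lift, which commutes with the deck group and is the identity on the preimage of $\partial S$. We may take $\partial S$ to be geodesic. Then the straight-line homotopy gives a homotopy in $S$ from $f$ to the identity, relative to $\partial S$. We conclude by Remark \ref{Isotopy}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{OneMore}}]
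We may assume that $\partial S=\varnothing$. Let $c,d$ be curves with $i(c,d)>0$, and let $T_d$ be the Dehn twist about $d$. We claim that a class $g$ that fixes $T_d^n(c)$ for infinitely many $n>0$ fixes both $c$ and $d$. For every curve $e$ we have $i(T_d^n(c),e)/n\to i(c,d)\,i(d,e)$ by \cite[Proposition 3.4]{FM}. So $g(d)=d$, and $gT_dg^{-1}=T_d^{\pm1}$. The minus sign would give $g(c)=T_d^{2n}(c)$ for infinitely many $n$, which is impossible. The plus sign gives $g(c)=c$.

Choose $c$ so that its stabilizer $H$ in the finite group $\Fix(\Gamma)$ has the least possible order. If $d$ crosses $c$, then for large $n$ the stabilizer of $T_d^n(c)$ is contained in $H$ and fixes $d$. By minimality, $H$ fixes $d$. If $i(e,c)=0$, take $d$ crossing both $c$ and $e$. All the curves $T_e^n(d)$ cross $c$, so $H$ fixes them, and by the claim it fixes $e$. Thus $H$ fixes every curve. The action of $\mcg(S)$ on curves is faithful \cite[Corollary 1.2]{HMV}, so $H$ is trivial.
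\end{proof}

\section{Binding collections with infinite stabilizer}\label{Examples}

The examples are built from a grid with a dense set of rows, on which a homeomorphism shifts the columns and preserves every row.

Let $K\subset(0,1)$ be an affine copy of the triadic Cantor set. The components of $[0,1]\setminus K$ are two outer intervals and the \emph{gaps} $G$. Let $j(G)$ be the step of the triadic construction at which $G$ is removed. Choose an increasing sequence $(x_k)_{k\in\Z}$ with limits $x_{\pm\infty}\in(0,1)$, and let $L$ be its closure. A \emph{row} is the product of $[0,1]$ with a component of $[0,1]\setminus K$. A \emph{column} is the product of a component of $[0,1]\setminus L$ with $[0,1]$. There are two outer columns, and the inner columns $V_k=(x_k,x_{k+1})\times[0,1]$.

Take the disjoint union of all rows and columns, and glue each row to each column along their common rectangle. If all gluing maps are the identity, we get
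\[
R_0=[0,1]^2\setminus(L\times K).
\]
We define $R_1$ in the same way, except that we glue the row of a gap $G$ to $V_k$ by the half-turn of the rectangle whenever $k+j(G)$ is odd. A half-turn preserves orientation, and it takes vertical sides to vertical sides and horizontal sides to horizontal sides. So $R_1$ is an oriented Hausdorff surface. Its boundary is a circle.

Call the midline of a row or column its \emph{core}, and let $\eta_G$ be the core of the row of $G$. A finite union of rows and columns that includes the outer ones deformation retracts to the union of their cores. We call this graph a \emph{finite grid}. The fundamental group of $R_\epsilon$, for $\epsilon\in\{0,1\}$, is the increasing union of the fundamental groups of the finite grids. The same holds for $H_1(R_\epsilon)$.

\begin{Lema}\label{Grid}
For every loop $c$ in $R_\epsilon$ that is not null-homotopic, there is a gap $G$ such that every loop homotopic to $c$ meets $\eta_G$.
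\end{Lema}

\begin{proof}
Represent $c$ by a reduced cycle in a finite grid $X$. The cores of the rows are disjoint arcs, so the cycle runs along a column between two rows. Choose a gap $G$ between these rows whose core is not in $X$. In the universal cover of $R_\epsilon$, each component of the preimage of $X\cup\eta_G$ is a tree. Hence a lift of the cycle crosses some lift of $\eta_G$ exactly once. That lift is a compact separating arc, and the two ends of the lifted cycle lie on different sides of it. This persists under homotopies of $c$.
\end{proof}

\begin{Lema}\label{OneEnd}
The surface $R_1$ has one end and infinite genus.
\end{Lema}

\begin{proof}
Let $z$ be a homology cycle in a finite grid $X$ that has algebraic intersection zero with all cycles of $R_1$. Suppose that $z$ uses an inner column between two consecutive rows of $X$, and let $V_k$ be the last one that it uses between these rows. Choose gaps $G,G'$ between the two rows with $j(G)+j(G')$ odd. Consider the four-sided cycle formed by $\eta_G$, $\eta_{G'}$ and the cores of $V_k$ and $V_{k+1}$. It joins the core of $V_k$ from one side and leaves it on the other, and it meets $z$ nowhere else. This is a contradiction, so $z$ uses no inner column.

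Suppose next that $z$ uses $\eta_G$ for a gap $G$. Choose gaps on either side of $G$, close enough that $\eta_G$ is the only row core of $X$ at or between them. Together with $V_0$ and $V_1$ they determine a four-sided cycle. This cycle crosses $\eta_G$ twice with the same sign and meets $z$ nowhere else, again a contradiction.

So $z$ is a multiple of $[\partial R_1]$. If $R_1$ had two distinct ends, a curve separating one of them from the other and from $\partial R_1$ would contradict this. Since $H_1(R_1)$ has infinite rank, there is exactly one end and the genus is infinite.
\end{proof}

Let $h$ be the homeomorphism of $[0,1]$ that maps $[x_k,x_{k+1}]$ affinely onto $[x_{k+2},x_{k+3}]$ for all $k$ and is the identity elsewhere. The map $h\times\mathrm{id}$ respects the gluings, so it acts on $R_\epsilon$. Interpolate linearly between $h$ and the identity in thin collars of the top and bottom sides. We get a homeomorphism $f_0$ of $R_\epsilon$ that is the identity on $\partial R_\epsilon$ and on the outer columns, and that preserves every $\eta_G$.

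\begin{proof}[\textbf{Proof of Theorem \ref{Sharp}}]
We first realize an $f_0$-invariant part $R$ of $R_\epsilon$ as a subsurface of $S$. We then show that the curves and arcs fixed by the extension of $f_0$ bind $S$.

\medskip\noindent
\textbf{First part: infinite genus.} Consider the corner rectangle $[0,x_{-\infty})\times[0,\min K)$ of $R_1$, on which $f_0$ is the identity. Remove from its interior a sequence of open round discs with disjoint closures that converges to the missing corner. Call the result $R$.

Let $e$ be an end of the interior of $S$ that is accumulated by genus. Partition the other ends of the interior into compact open sets $E_0,E_1,\dots$, some of which may be empty. Let $S_i$ be a surface of positive genus with one boundary circle and space of ends $E_i$, in which the same ends are accumulated by genus as in $S$. Glue $S_0$ to $\partial R_1$, and glue $S_i$ to the $i$th hole for $i\geq1$. By Lemma \ref{OneEnd}, the space of ends of the result is the one-point compactification of $\bigsqcup_i E_i$. So the result is homeomorphic to the interior of $S$. Compactifying the appropriate punctures of the $S_i$ by circles, we obtain $S=R\cup\bigcup_iS_i$.

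\medskip\noindent
\textbf{Second part: finite genus.} The free ends form an uncountable open subset of the space of ends. By Lemma \ref{Types}, they contain a compact open set $U$ of type $\lambda$ for some countable ordinal $\lambda$. Shrinking $U$, we may assume that infinitely many ends lie outside it.

Let $K^\circ$ be the set of points of $K$ that are limits of $K$ from both sides. Choose pairwise disjoint sets $A_1,A_2,\ldots\subset K^\circ$, each homeomorphic to an ordinal $\omega^\beta+1$ with $\beta<\lambda$. Do this so that, for each $\beta<\lambda$, every non-empty open subset of $K$ contains infinitely many $A_i$ homeomorphic to $\omega^\beta+1$. This is possible because such an open set, minus any countable set, contains a Cantor set. If $\lambda=0$, we take no $A_i$. Put
\[
P=\bigcup_{k\in\Z}\ \bigcup_{i\geq1}\Bigl\{x_k+\frac{x_{k+1}-x_k}{i+2}\Bigr\}\times A_i,\qquad R=R_0\setminus P .
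\]
The set $P$ is $f_0$-invariant and misses all cores. The space of ends of $R$ is $(L\times K)\cup P$, which has type $\lambda$. By Lemma \ref{Types} it is homeomorphic to $U$. Since $S$ has finite genus and $U$ consists of free ends, some curve cuts off from $S$ a disc minus $U$. So $S=R\cup S_0$, where $S_0$ has infinitely many ends and is glued to $\partial R_0$.

\medskip\noindent
\textbf{Third part: the collection.} In both cases extend $f_0|_R$ by the identity to a homeomorphism $f$ of $S$. Fix two gaps. For each $k$ they determine a four-sided cycle with $V_k$ and $V_{k+1}$. These cycles are pairwise non-homotopic in $R_\epsilon$, hence in $R$ and in $S$, and $f$ shifts the index $k$ by two. So $f$ has infinite order in $\mcg(S)$.

Let $\Gamma$ be the set of all essential curves and arcs whose isotopy classes are fixed by $f$. It contains the components of $\partial R$ and all essential curves and arcs of $S$ that lie in some $S_i$. So every component of $\partial S$ meets an arc of $\Gamma$, and every essential curve that cannot be isotoped into $R$ crosses a curve of $\Gamma$.

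Now let $c\subset R$ be essential in $S$. It is enough to find an essential arc $\eta$ of $R$, preserved by $f$, that meets every curve isotopic to $c$ in $R$. Indeed, we can close up $\eta$, or two parallel copies of it, with essential arcs in the $S_i$. The resulting curve belongs to $\Gamma$ and is in minimal position with $\partial R$, so it has positive intersection number with $c$.

If $c$ is not null-homotopic in $R_\epsilon$, then Lemma \ref{Grid} provides $\eta$. Otherwise $c$ bounds a disc in $R_\epsilon$. In the case of infinite genus this disc contains a hole. We take for $\eta$ an arc in the corner rectangle from that hole to $\partial R_1$.

In the case of finite genus the disc contains two points $p\neq p'$ of $P$. Join them by a path in the disc. The homotopy class of this path in $R_0$, relative to its endpoints, is unchanged by isotopies of $c$ in $R$. Represent the class by a horizontal segment from $p$ to the core of its column, a reduced path in a finite grid, and a horizontal segment to $p'$. The middle path is not constant, because two points of $P$ in the same column have different heights. It starts vertically at a height in $K^\circ$, so it crosses some $\eta_G$ that is not in the grid. As in Lemma \ref{Grid}, a lift of $\eta_G$ separates the endpoints of a lift of the path. So $\eta_G$ enters the disc bounded by any curve isotopic to $c$, and therefore meets that curve. We take $\eta=\eta_G$. Hence $\Gamma$ binds $S$.
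\end{proof}

\appendix
\section{Appendix}

The following lemma is a special case of the classification of countable Boolean algebras, see \cite{Ketonen}. We include its proof, which is the back-and-forth argument of Vaught.

All spaces here are compact, metrizable and totally disconnected. We write $X^{(\beta)}$ for the Cantor--Bendixson derivatives of $X$. The points of $X^{(\beta)}\setminus X^{(\beta+1)}$ have \emph{rank} $\beta$. We say that $X$ has \emph{type} $\lambda$ if $X^{(\lambda)}$ is non-empty and perfect and, for every $\beta<\lambda$, each point of $X^{(\lambda)}$ is a limit of points of rank $\beta$. An uncountable clopen subset of such a space again has type $\lambda$. We use the theorem of Mazurkiewicz and Sierpi\'nski \cite{MS}: a non-empty countable compact metrizable space is determined by the maximal rank of its points and by the number of points of that rank.

\begin{Lema}\label{Types}
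Every uncountable space contains a clopen subset of type $\lambda$ for some countable ordinal $\lambda$. Two spaces of the same type are homeomorphic.
\end{Lema}

\begin{proof}
Let $\lambda$ be the least ordinal such that $U^{(\lambda)}$ is perfect for some uncountable clopen set $U$. It is countable by the Cantor--Bendixson theorem. Suppose that a point of $U^{(\lambda)}$ had a clopen neighbourhood with no points of rank $\beta$, where $\beta<\lambda$. This neighbourhood would be uncountable and its $\beta$th derivative would be perfect, contrary to the choice of $\lambda$. So $U$ has type $\lambda$.

Let $X$ and $X'$ have type $\lambda$. Say that clopen sets $A\subset X$ and $B\subset X'$ \emph{match} if both are uncountable, or if both are countable and they are homeomorphic. We claim that if $A$ and $B$ match, then any partition $A=A_1\sqcup A_2$ into non-empty clopen sets is matched by a partition of $B$.

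This is clear if $A$ is countable or if both $A_i$ are uncountable. Otherwise, say that $A_1$ is countable, with $m$ points of maximal rank $\beta<\lambda$. The set $B$ is uncountable, so it contains infinitely many points of rank $\beta$. Each of them has a countable clopen neighbourhood in $B$ in which all other points have smaller rank. The union of $m$ such neighbourhoods is homeomorphic to $A_1$, and its complement in $B$ is uncountable. This proves the claim.

Applying the claim alternately in $X$ and in $X'$, we obtain two refining sequences of finite clopen partitions, with matching pieces and with mesh tending to zero. They define a homeomorphism $X\to X'$.
\end{proof}

\end{document}
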